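\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ep}{\epsilon}

\title{Generalized stacked contact process\\ with recovery or critical infected hosts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the generalized stacked contact process, healthy and infected hosts reproduce on a lattice at different rates, and the infection passes both to offspring and to neighbors.
Foxall and Lanchier proved that, in one dimension and without recovery, supercritical healthy hosts eliminate a pathogen that makes its hosts subcritical, whatever the infection rate.
We extend this theorem in two directions and show that each extension has a limit.
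First, the theorem holds for small positive recovery rates, with exponential estimates that are uniform in the infection rate.
However, for any fixed positive recovery rate and in any dimension, even a sterilizing pathogen can coexist with its host.
Second, if the infection rate is below the critical value of the contact process, the theorem holds for critical and slightly supercritical infected hosts.
If it is above that value and there is no recovery, a pathogen that makes its hosts exactly critical drives the whole population to extinction, although the population survives for every other birth rate of the infected hosts.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The generalized stacked contact process of Foxall and Lanchier~\cite{FL} models a spatial population of hosts that carries an obligate symbiont.
Its state is a function $\xi_t:\Z^d\to\{0,1,2\}$, where 0 stands for an empty site, 1 for a healthy host and 2 for an infected host.
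If $f_i(x,\xi)$ denotes the proportion of the $2d$ nearest neighbors of $x$ that are in state $i$, then site $x$ changes as follows:
\begin{equation}
\label{eq:rates}
\begin{array}{rclcrcl}
0\to1 & \hbox{at rate} & \lambda_{10}\,f_1(x,\xi) & \qquad & 1\to0 & \hbox{at rate} & 1\\[2pt]
0\to2 & \hbox{at rate} & \lambda_{20}\,f_2(x,\xi) & & 2\to0 & \hbox{at rate} & 1\\[2pt]
1\to2 & \hbox{at rate} & \lambda_{21}\,f_2(x,\xi) & & 2\to1 & \hbox{at rate} & \delta.
\end{array}
\end{equation}
Thus $\lambda_{10}$ and $\lambda_{20}$ are the birth rates of healthy and infected hosts, $\lambda_{21}$ is the infection rate and $\delta$ is the recovery rate.
We call the symbiont a pathogen, since the case of interest is $\lambda_{20}<\lambda_{10}$.
We write $\lambda_c$ for the critical value of the basic contact process, and $\nu$ for the upper invariant measure of the contact process with parameter $\lambda_{10}$, seen as a law on configurations of 0s and 1s.

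\medskip
\noindent{\bf Earlier results.}
The neutral model $\lambda_{10}=\lambda_{20}$ is due to Court, Blythe and Allen~\cite{CBA}.
Lanchier and Zhang~\cite{LZ} showed that its infection persists when the common birth rate and the infection rate are large.
When $\delta=0$, the choice $\lambda_{21}=0$ gives the multitype contact process~\cite{N}, and the choice $\lambda_{21}=\lambda_{20}$ gives the grass-bushes-trees model~\cite{DSw,CMS}.
For general parameters, comparison with contact processes~\cite{FL} shows that the pathogen
\begin{equation}
\label{eq:comparison}
\hbox{survives if } \min(\lambda_{20},\lambda_{21})>(1+\delta)\lambda_c,
\qquad
\hbox{dies out if } \max(\lambda_{20},\lambda_{21})\le(1+\delta)\lambda_c .
\end{equation}
The main theorem of~\cite{FL} goes beyond such comparisons. It assumes that
\begin{equation}
\label{eq:FL}
d=1,\qquad \lambda_{10}>\lambda_c>\lambda_{20},\qquad \delta=0,
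\end{equation}
and states that, for every $\lambda_{21}$ and every initial configuration with infinitely many 1s, the healthy hosts survive and the pathogen dies out. In fact $\xi_t\Rightarrow\nu$.
To our knowledge this has remained the strongest result of its kind for the model.
Its proof uses $\delta=0$ to keep healthy hosts from appearing inside infected regions, and $\lambda_{20}<\lambda_c$ to make these regions collapse exponentially fast.
We relax each of these assumptions in turn.

\medskip
\noindent{\bf Positive recovery rate.}
Let $S$ be the event that healthy hosts are present at arbitrarily large times.
It has probability one if there are initially infinitely many healthy hosts or, when $\delta>0$, infinitely many hosts of either type.

\begin{theorem}
\label{th:sub}
Let $d=1$, $\lambda_{20}<\lambda_c$ and $m<\infty$.
There are $\delta_0,c,C>0$, depending only on $\lambda_{20}$ and $m$, such that if $\min(\lambda_{10},\lambda_{21})\le m$ and $\delta\le\delta_0$ then, for every initial configuration,
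\begin{equation}
\label{eq:decay}
P(\xi_s(x)=2 \hbox{ for some } s\ge t)\le Ce^{-ct}\quad\hbox{for all } x\in\Z \hbox{ and } t\ge0 .
\end{equation}
If also $\lambda_{10}>\lambda_c$, then $\xi_t\Rightarrow P(S)\,\nu+(1-P(S))\,\delta_{\varnothing}$, where $\delta_{\varnothing}$ is the point mass at the empty configuration.
\end{theorem}

The case $\delta=0$ contains the theorem of~\cite{FL}.
Taking $m=\lambda_{10}$ shows that one range of recovery rates and one exponential bound serve for all infection rates.
Taking $m=\lambda_{21}$ gives the same uniformity in the birth rate of healthy hosts.
The next theorem shows that there can be no uniformity in both at once, so that $\delta_0$ must depend on $m$.

\begin{theorem}
\label{th:coex}
Let $d\ge1$ and $\delta>0$.
There is $K=K(d,\delta)<\infty$ such that, if
$$\lambda_{20}\ge0,\qquad\lambda_{21}\ge K\qquad\hbox{and}\qquad \lambda_{10}\ge K(\lambda_{20}+\lambda_{21}),$$
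then the process started with all sites infected satisfies $\inf_{t\ge1}P(\xi_t(x)=i)>0$ for $i=1,2$.
\end{theorem}

Coexistence with recovery was predicted in~\cite{FL} on the grounds that the hosts percolate, which requires $d>1$.
Theorem~\ref{th:coex} gives coexistence in dimension one as well, and it allows sterile infected hosts.
It also shows that recovery can benefit the pathogen.
Indeed, let $d=1$ and $\lambda_{20}<\lambda_c$, and choose $\lambda_{10},\lambda_{21}$ as in Theorem~\ref{th:coex} for $\delta=1$.
The pathogen then dies out for small $\delta$ by Theorem~\ref{th:sub}, survives at $\delta=1$, and dies out again for large $\delta$ by~\eqref{eq:comparison}.

\medskip
\noindent{\bf Critical infected hosts.}
Under~\eqref{eq:FL} the infection rate has no influence on the outcome.
At $\lambda_{20}=\lambda_c$ there is a phase transition in the infection rate, and we can locate it exactly.

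\begin{theorem}
\label{th:crit}
Let $d=1$ and $\lambda_{10}>\lambda_c$.
\begin{enumerate}
\item[(a)] Let $\lambda_{21}<\lambda_c$. There is $\lambda^*=\lambda^*(\lambda_{10},\lambda_{21})>\lambda_c$ such that, for all $\lambda_{20}\le\lambda^*$ and all $\delta\ge0$, we have $\xi_t\Rightarrow\nu$ from every configuration with infinitely many 1s.
\item[(b)] Let $\lambda_{21}>\lambda_c$, $\lambda_{20}=\lambda_c$ and $\delta=0$. If the initial distribution is translation invariant and almost surely contains a 2, then $P(\xi_t(x)=0)\to1$ for all $x\in\Z$.
\end{enumerate}
\end{theorem}

Part (a) carries the conclusion of~\cite{FL} to infected hosts that could survive on their own.
Part (b) shows that the strict inequality $\lambda_{20}<\lambda_c$ is needed whenever $\lambda_{21}>\lambda_c$.
Together with Theorem~\ref{th:sub} and~\eqref{eq:comparison}, it exhibits an isolated point of extinction.

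\begin{corollary}
Let $d=1$, $\delta=0$ and $\min(\lambda_{10},\lambda_{21})>\lambda_c$.
Start from a translation invariant distribution that almost surely contains both types. Then
$$\liminf_{t\to\infty}P(\xi_t(x)\ne0)>0\quad\hbox{if and only if}\quad\lambda_{20}\ne\lambda_c .$$
\end{corollary}

We do not determine the best values of $\delta_0$ and $\lambda^*$, nor the fate of the healthy hosts when $\lambda_{20}=\lambda_{21}=\lambda_c$ and $\delta=0$.

The work closest to Theorem~\ref{th:crit} concerns the boundary modified contact process of Durrett and Schinazi~\cite{DSc}, in which the extreme particles give birth outward at a special rate.
Andjel and Rolla~\cite{AR} proved that any increase of this rate makes the critical process survive; see also Heeszel~\cite{He}.
In our model the rate at the boundary of an infected region is modified only while a healthy host is adjacent to it, and the supply of healthy hosts depends on the past of the pathogen.
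Interfaces in related two-type systems are studied by Alvarenga and Valesin~\cite{AV}.

\section{Graphical representation}
\label{sec:GR}

Following Harris~\cite{Ha}, we build the process from the independent Poisson marks of Table~\ref{tab:marks}.
An arrow labeled BI counts both as a B-arrow and as an I-arrow.
Hence H-, B- and I-arrows point at a given site at rates $\lambda_{10}$, $\lambda_{20}$ and $\lambda_{21}$.
Let $\F_t$ be generated by $\xi_0$ and the marks up to time $t$.
Almost surely no two marks are simultaneous.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\hline
mark & rate & effect\\
\hline
arrow $x\to y$ labeled H & $\lambda_{10}/2d$ & $y$ goes from 0 to 1 if $x$ is in state 1\\
arrow $x\to y$ labeled BI & $\min(\lambda_{20},\lambda_{21})/2d$ & $y$ goes to 2 if $x$ is in state 2\\
arrow $x\to y$ labeled B only & $(\lambda_{20}-\lambda_{21})^+/2d$ & $y$ goes from 0 to 2 if $x$ is in state 2\\
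arrow $x\to y$ labeled I only & $(\lambda_{21}-\lambda_{20})^+/2d$ & $y$ goes from 1 to 2 if $x$ is in state 2\\
death mark at $y$ & 1 & $y$ goes to 0\\
recovery mark at $y$ & $\delta$ & $y$ goes from 2 to 1\\
\hline
\end{tabular}
\caption{The marks attached to ordered pairs of neighbors and to sites.}
\label{tab:marks}
\end{table}

A \emph{moving site} is a predictable process with values in $\Z^d$.
Suppose finitely many moving sites are distinct at all times.
Then the death marks, recovery marks and incoming arrows of each label that they receive form independent Poisson processes with the usual rates, independent of the past.
This is Watanabe's characterization~\cite[Ch.~II]{Br}, since these point processes have constant intensities and no common jumps.

A \emph{path} is a right-continuous site-valued function on a time interval that jumps only along arrows and avoids death marks.
It is an H-path, or a B-path, if it uses only arrows of that kind.
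A \emph{healthy path} is an H-path along which the state is 1.
An H-path that starts from a healthy host is healthy until it first sits on a 2.
In dimension one, two paths cannot exchange their order without meeting.

Every 2 that is not present at time 0 is created by an arrow from another 2.
Tracing these arrows back gives its \emph{ancestral line}, a path along which the state is 2.
The \emph{family} $A(s,t;x)$ is the set of sites infected at time $t$ whose ancestral line passes through $(x,s)$.
It is empty if $\xi_s(x)\ne2$.

The H-paths and the B-paths define contact processes with parameters $\lambda_{10}$ and $\lambda_{20}$.
For $d=1$, let $\zeta_t$ be the former started from $\Z$, which we identify with its indicator function.
For the latter, let $\eta_t$ be the process started from $\{0\}$, and $R_t$ the rightmost site of the process started from $(-\infty,0]$.
We need the following known facts about the contact process on $\Z$ with parameter $\lambda$; see~\cite[Ch.~VI]{L} as well as the papers cited.
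\begin{enumerate}
\item[(F1)] If $\lambda<\lambda_c$ then $E|\eta_t|\le Ce^{-ct}$ \cite{G,DG}. If $\lambda=\lambda_c$ there is almost surely no infinite path~\cite{BG}.
\item[(F2)] The edge speed $\alpha(\lambda)=\inf_{t>0}ER_t/t$ is positive for $\lambda>\lambda_c$, and it decreases to $\alpha(\lambda_c)=0$ as $\lambda\downarrow\lambda_c$ \cite{D80,DG}.
\item[(F3)] If $\lambda>\lambda_c$ and $v<\alpha(\lambda)$, then $P(R_t<vt)\le Ce^{-ct}$ \cite{DG}.
\item[(F4)] If $\lambda>\lambda_c$ and $0<u<\alpha(\lambda)$, then the processes started from $\Z$ and from a given infinite set almost surely agree on $[-ut,ut]$ for all large $t$ \cite{D80}.
\item[(F5)] If $\lambda>\lambda_c$ and $0<a<a'<\alpha(\lambda)$, then the probability that the wedge $\{at\le x\le M+a't\}$ contains an infinite path starting at time 0 tends to one as $M\to\infty$ \cite[Theorem~1]{CMS}.
\end{enumerate}
We also use oriented site percolation on $\{(i,k):k\ge0,\ i+k\hbox{ even}\}$, with steps $(i,k)\to(i\pm1,k+1)$.
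\begin{enumerate}
\item[(F6)] For each $r$ there is $\ep_r>0$ with the following property \cite[Theorem~4.1]{D95}. Suppose that, for all $n$, any $n$ sites at mutual $\ell^\infty$ distance greater than $r$ are all closed with probability at most $\ep_r^n$. Then an infinite open path starts at the origin with probability at least $1/2$.
\end{enumerate}
Throughout, $c$ and $C$ denote positive constants whose values may change between occurrences.

\section{Proof of Theorem~\ref{th:sub}}
\label{sec:sub}

We first bound the spread of one family (Lemma~\ref{lem:speed}) and its lifetime in the absence of recoveries (Lemma~\ref{lem:collapse}).
These bounds hold whatever surrounds the family, so they can be chained along an ancestral line to give~\eqref{eq:decay}.
Lemma~\ref{lem:takeover}, which is used again in Section~\ref{sec:crit}, then gives the convergence.
Until the end of the proof of~\eqref{eq:decay}, we assume that $d=1$, $\lambda_{20}<\lambda_c$ and $\min(\lambda_{10},\lambda_{21})\le m$, and all constants depend only on $\lambda_{20}$ and $m$.

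When $\lambda_{21}$ is large, a family can cross a long occupied interval almost instantly.
For this reason the first lemma starts at time 1, when deaths have broken such intervals.

\begin{lemma}
\label{lem:speed}
There is an integer $K$ such that, for every $\xi_0$, every integer $T\ge1$ and all $n\ge KT$,
$$P\big(A(1,s;x)\not\subset(x-n,x+n)\hbox{ for some } s\in[1,1+T]\big)\le Ce^{-cn}.$$
\end{lemma}

\begin{proof}
If $\lambda_{21}\le m$, the advance of the family in each direction is bounded by a Poisson process of rate $(m+\lambda_{20})/2$, and the claim follows.

Suppose $\lambda_{10}\le m$.
Call $y$ a $k$-barrier if it has a death mark in $(k-1,k)$ and receives no H- or B-arrow in $(k-1,k+1]$.
Such a site is empty throughout $[k,k+1]$.
The event has probability at least $(1-e^{-1})e^{-2(m+\lambda_{20})}$ and depends only on the marks received by $y$.
Let $y_0=x$ and let $y_k$ be the first $k$-barrier strictly to the right of $y_{k-1}$.
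No site is examined twice, so the increments $y_k-y_{k-1}$ are independent geometric variables.
By induction the family stays to the left of $y_k$ up to time $k+1$.
A Chernoff bound for $y_T-x$ and symmetry complete the proof.
\end{proof}

\begin{lemma}
\label{lem:collapse}
Let $\xi_0(x)=2$ and $A_t=A(0,t;x)$, and let $\rho$ be the first time a member of this family recovers.
Then, for all $n\ge1$ and $T\ge0$,
$$P\big(A_T\ne\varnothing,\ \rho>T,\ A_{T/2}\subset(x-n,x+n)\big)\le Cne^{-cT}.$$
\end{lemma}

\begin{proof}
Let $\ell_t=\min A_t$ and $r_t=\max A_t$, with $\ell_t=r_t=x$ if $A_t$ is empty.
Interactions are between nearest neighbors, so as long as $t<\rho$ and $A_t\ne\varnothing$,
\begin{equation}
\label{eq:hull}
\hbox{every site of } [\ell_t,r_t] \hbox{ is empty or belongs to } A_t .
\end{equation}

\noindent{\bf Case 1: $\lambda_{21}\le m$.}
By (F1), fix $T_0$ with $E|\eta_{T_0}|\le1/2$, and let $Z_k=|A_{kT_0}|\,\ind\{\rho>kT_0\}$.
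A member at time $(k+1)T_0$ is reached by a B-path either from $A_{kT_0}$ or from a later infection caused by the family.
By~\eqref{eq:hull}, such infections occur at rate at most $m$ before $\rho$. Hence
$$E(Z_{k+1}\mid\F_{kT_0})\le Z_k/2+b,\qquad\hbox{where}\quad b=1+m\int_0^\infty E|\eta_s|\,ds<\infty .$$
The value 0 is absorbing for $Z_k$.
If $0<Z_k\le4b$, then $Z_{k+1}=0$ with conditional probability at least some $p>0$, since it suffices that each member dies and that no B- or I-arrow leaves its site.
Let $V_k=Z_k+(2b/p)\ind\{Z_k>0\}$.
Considering separately $Z_k=0$, $0<Z_k\le4b$ and $Z_k>4b$, we get
$$E(V_{k+1}\mid\F_{kT_0})\le V_k-Z_k/4\le(1-c)V_k .$$
Thus $P(Z_k>0)\le Ce^{-ck}$, which proves the lemma in this case.

\medskip
\noindent{\bf Case 2: $\lambda_{10}\le m$.}
We use the idea of~\cite{FL} that a subcritical edge retreats faster than other hosts can advance, in a form that does not involve the infection rate.
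Let $Q_u$ be the leftmost site reached by time $u$ from $[2,\infty)$ along H- and B-arrows when death marks are ignored, and let $\tau=\inf\{u:Q_u-R_u\le1\}$.
With $a=m+\lambda_{20}+1$, we have
\begin{equation}
\label{eq:race}
P(Q_u\le-au\hbox{ for some } u\ge t)+P(R_u\ge-au-1\hbox{ for some } u\ge t)\le Ce^{-ct}.
\end{equation}
The first term is a Poisson estimate.
For the second, suppose $R_u\ge-au-1$ for some $u\in[k,k+1]$.
Then either a site of $[-3a(k+1),0]$ starts a B-path of duration $k$, or a B-path crosses $[-3a(k+1),-2a(k+1)]$ by time $k+1$.
Both events have probability at most $Ce^{-ck}$, by (F1) and a Poisson estimate, and we sum over $k$.

By~\eqref{eq:race}, $P(t<\tau<\infty)\le Ce^{-ct}$.
The same estimate shows that, if the two half-lines start far enough apart, their edges stay at distance at least two forever with probability at least $1/2$.
A gap of this fixed size opens in one unit of time with probability bounded below, by asking for death marks and no incoming H- or B-arrows on a fixed set of sites.
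So $P(\tau=\infty)\ge c$.

We now run successive trials, each starting when the previous one ends.
The first phase of a trial lasts one unit of time.
It succeeds if each of the moving sites $\ell_{s-}-1$ and $r_{s-}+1$ receives a death mark and no H- or B-arrow, which has probability at least $c$.
If it fails, the trial ends.
Otherwise, let $\sigma$ be the current time.
In the second phase we run the above race from $(-\infty,r_\sigma]$ and $[r_\sigma+2,\infty)$, together with its mirror image from $[\ell_\sigma,\infty)$ and $(-\infty,\ell_\sigma-2]$.
The trial ends when one of the two races reaches its time $\tau$.
For each race, the event $\{\tau=\infty\}$ is increasing in the death marks and decreasing in the arrows, so the two events are positively correlated by the Harris--FKG inequality.
Therefore, given the past, the duration $\Delta$ of a trial satisfies
$$P(\Delta=\infty)\ge p>0\qquad\hbox{and}\qquad P(t<\Delta<\infty)\le Ce^{-ct}.$$
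For small $\theta>0$ this gives $E(e^{\theta\Delta};\Delta<\infty)\le1-p/2$.
Summing over the number of finite trials, the time $\sigma$ at which the infinite trial enters its second phase satisfies $Ee^{\theta\sigma}\le2e^\theta/p$.

Suppose that $\sigma\le T/2$, $\rho>T$ and $A_T\ne\varnothing$.
In the first phase of the infinite trial, the site $r_s+1$ remains empty once it has received its death mark.
Indeed, it receives no birth, so $r_s$ cannot increase, and if $r_s$ decreases then the new site $r_s+1$ is empty by~\eqref{eq:hull}.
Thus $r_\sigma+1$ is empty at time $\sigma$, and so is $\ell_\sigma-1$.
In the second phase, until the family causes an infection, it lies between the two subcritical edges, while all other hosts lie at or beyond the two advancing edges.
So no member is adjacent to another host, and the family causes no infection in $[\sigma,T]$.
Hence a B-path joins $A_{T/2}\times\{T/2\}$ to time $T$.
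The probability in the lemma is therefore at most $P(\sigma>T/2)+2nP(\eta_{T/2}\ne\varnothing)\le Cne^{-cT}$.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:decay}]
Let $T\ge1$ be an integer, $t_k=1+kT$ and $G_k(x,y)=\{y\in A(t_k,t_{k+1};x)\}$.
The box $(x-KT,x+KT)\times[t_k,t_{k+1}]$ contains a recovery mark with probability at most $2K\delta T^2$.
Apply Lemma~\ref{lem:speed} from time $t_k-1$, and Lemma~\ref{lem:collapse} from time $t_k$ with $n=KT$.
This gives $P(G_k(x,y)\mid\F_{t_k-1})\le q(y-x)$, where
$$q(z)=C(Te^{-cT}+\delta T^2)\ \hbox{ if } |z|<KT,\qquad q(z)=Ce^{-c|z|}\ \hbox{ if } |z|\ge KT.$$
Fix $T$ large and then $\delta_0$ small, so that $\sum_z\sqrt{q(z)}\le1/2$ for all $\delta\le\delta_0$.

The event $G_k(x,y)$ belongs to $\F_{t_{k+1}}\subset\F_{t_{k+2}-1}$.
So the bounds can be multiplied over even $k$, and also over odd $k$.
Taking the geometric mean of the two products,
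$$P\Big(\bigcap_{k<n}G_k(x_k,x_{k+1})\Big)\le\prod_{k<n}\sqrt{q(x_{k+1}-x_k)} .$$
Summing over the possible positions $x_0,\dots,x_{n-1}$ of an ancestral line gives $P(\xi_{t_n}(x)=2)\le2^{-n}$.
Since $T$ is now fixed, Lemma~\ref{lem:speed} yields
$$P(\xi_s(x)=2\hbox{ for some } s\in[t_n,t_{n+1}])\le\sum_y\min(2^{-n},Ce^{-c|x-y|})\le C2^{-n/2},$$
and~\eqref{eq:decay} follows by summing over $n$.
\end{proof}

Let $\mathcal C(M,v)=\{(x,t):|x|\le M+vt\}$.
We say that \emph{healthy intervals are stable at speed} $v>0$ if, for every $M$,
\begin{equation}
\label{eq:stable}
\lim_{n\to\infty}\ \sup_{\xi_0\equiv1\ {\rm on}\ [-n,n]}P\big(\xi_t(x)=2\hbox{ for some }(x,t)\in\mathcal C(M,v)\big)=0 .
\end{equation}

\begin{lemma}
\label{lem:takeover}
Let $d=1$ and $\lambda_{10}>\lambda_c$, assume~\eqref{eq:stable}, and let $0<u<\min(v,\alpha(\lambda_{10}))$.
For every $\xi_0$, almost surely on $S$ we have $\xi_t=\zeta_t$ on $[-ut,ut]$ for all large $t$.
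Moreover, $E(h(\xi_t);S)\to P(S)\int h\,d\nu$ for every local function $h$.
\end{lemma}

\begin{proof}
Choose $u<a<a'<\min(v,\alpha(\lambda_{10}))$.
By (F5) and~\eqref{eq:stable}, there are $n\ge M$ such that the following has probability at least $1/4$ whenever $\xi_0\equiv1$ on $[-n,n]$:
the cone $\mathcal C(M,v)$ contains no 2, and each wedge $\{at\le\pm x\le M+a't\}$ contains an infinite H-path $\gamma^\pm$ from time 0.

On this event $\xi_t=\zeta_t$ on $[\gamma^-(t),\gamma^+(t)]\supset[-at,at]$.
To see this, take a point of $\zeta_t$ in this interval and an H-path leading to it.
If the path meets $\gamma^\pm$, replace its part before the last meeting by the corresponding part of $\gamma^\pm$.
The resulting path stays in the cone, so it is healthy.
Conversely, no recovery takes place between $\gamma^-$ and $\gamma^+$.
So a healthy host there can be traced back along H-arrows to time 0 or to $\gamma^\pm$, and it belongs to $\zeta_t$.

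A healthy host at $x$ makes all of $[x-n,x+n]$ healthy one unit of time later with probability at least some $p>0$, whatever the rest of the configuration.
It suffices that no B- or I-arrow points at this interval, that its sites other than $x$ receive death marks, and that H-arrows then fill it from $x$ with no further deaths.
Also, by (F4), restarting $\zeta$ from $\Z$ at a fixed time does not change it on $[-ut,ut]$ for large $t$.
Hence, if $F$ is the event that $\xi_t=\zeta_t$ on $[-ut,ut]$ for all large $t$, then
$$P(F\mid\F_s)\ge p/4\quad\hbox{on the event that } \xi_s \hbox{ contains a 1}.$$
By L\'evy's zero-one law along rational times, $F$ occurs almost surely on $S$.

The same restart shows that $E(h(\zeta_t);G)\to P(G)\int h\,d\nu$ for every $s$ and every $G\in\F_s$.
By approximation this holds for $G=S$, which proves the last claim.
\end{proof}

To finish the proof of Theorem~\ref{th:sub}, we check~\eqref{eq:stable} for any $v>0$.
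By~\eqref{eq:decay} and a union bound, the probability of a 2 in $\mathcal C(M,v)$ after time $t_0$ tends to zero as $t_0\to\infty$, uniformly in $\xi_0$.
For fixed $t_0$, the probability that arrows lead from outside $[-n,n]$ into the cone by time $t_0$ tends to zero as $n\to\infty$.
So Lemma~\ref{lem:takeover} describes the process on $S$, for every $u<\alpha(\lambda_{10})$.
On the complement of $S$, each site is eventually empty by~\eqref{eq:decay}. \qed

\section{Proof of Theorem~\ref{th:coex}}
\label{sec:coex}

When a host next to a long gap recovers, its offspring fill the gap and are infected soon afterwards.
Gaps of any length are thus refilled at a rate of about $\delta$ or more.
We turn this into a block construction in the manner of~\cite{D95}.
We work on the first coordinate axis, identified with $\Z$. The argument holds whatever happens off the axis.

Let $T>1$, let $M\ge N$ be integers, and put $L=M^2$.
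Divide each block $\Lambda_i=[iL,(i+1)L)$ into $M$ \emph{cells} of length $M$, and let $W_i=\Lambda_{i-1}\cup\Lambda_i\cup\Lambda_{i+1}$.
Say that $(i,k)$ is \emph{rich} if $\Lambda_i$ contains at least $N$ infected hosts at time $kT$.

Consider a recovery mark $(z,s)$ with $z\in W_i$.
Wait for successive H-arrows along the axis from $z$ to the right end of $W_i$, and then from $z$ to the left end. Let $s'$ be the time at which this is completed.
Next wait for successive I-arrows from the left end to the right end and back. Let $s''$ be the time at which this is completed.
Call the mark \emph{fruitful} if $s''\le s+1$, no B- or I-arrow points at $W_i$ during $(s,s']$, and $W_i$ has no death or recovery mark during $(s,s'']$.

\begin{lemma}
\label{lem:fruitful}
Under the assumptions of Theorem~\ref{th:coex} with $K\ge1$, a recovery mark fails to be fruitful with probability at most $C/K$, where $C=C(d,\delta,L)$.
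Suppose that a fruitful mark $(z,s)$ hits an infected host and that $W_i$ contains another infected host.
Let $U$ be the maximal interval of $W_i$ around $z$ that has no 2 at time $s$. Then all of $U$ is infected at time $s''$.
\end{lemma}

\begin{proof}
We have $E(s'-s)\le6dL/\lambda_{10}$ and $E(s''-s')\le12dL/\lambda_{21}$.
So the probability of failure is at most
$$3L(\lambda_{20}+\lambda_{21})\,E(s'-s)+\big(3L(1+\delta)+1\big)E(s''-s)\le C/K.$$
For the second claim, the set of 2s in $W_i$ does not change during $(s,s']$, so the H-arrows fill $U$ with healthy hosts.
One end of $U$ is adjacent to a 2 in $W_i$, and the I-arrows carry the infection from there through $U$.
\end{proof}

We now attach six events to each site $(i,k)$, measuring time from $kT$.
Call a moving site \emph{safe} if it receives no death or recovery mark during $(0,T]$.
This has probability $p=e^{-(1+\delta)T}$.
Let $\sigma\ge0$ be the first time at which $\Lambda_{i+1}$ contains at least $M$ infected hosts.
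Before $\sigma$, some cell of $\Lambda_{i+1}$ contains no 2.
\begin{enumerate}
\item[$G_1$:] Every recovery mark in $W_i\times(0,T-1]$ is fruitful.
\item[$G_2$:] Select the $N$ leftmost infected sites of $\Lambda_i$ at time 0 if $(i,k)$ is rich, and $N$ fixed sites of $\Lambda_i$ otherwise. At least one of them is safe.
\item[$G_3$:] For $s\le\sigma$, take the first cell of $\Lambda_{i+1}$ with no 2 in $\xi_{s-}$, and let $z(s)$ be the nearest site of $W_i$ to its left that is infected in $\xi_{s-}$. If there is no such site, or if $s>\sigma$, let $z(s)=iL$. This moving site receives a recovery mark during $(0,T-1]$.
\item[$G_4$:] Take $M$ moving sites that are fixed distinct sites of $\Lambda_{i+1}$ for $s\le\sigma$, and are the $M$ leftmost sites of $\Lambda_{i+1}$ infected at time $\sigma$ for $s>\sigma$. At least $N$ of them are safe.
\end{enumerate}
Let $G_5$ and $G_6$ be the mirror images of $G_3$ and $G_4$ for the block $\Lambda_{i-1}$.
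Declare $(i,k)$ \emph{open} if all six events occur.

\begin{lemma}
\label{lem:rich}
If $(i,k)$ is rich and open, then $(i-1,k+1)$ and $(i+1,k+1)$ are rich.
\end{lemma}

\begin{proof}
Let $s\le T-1$ be the time of a mark given by $G_3$, and suppose $s\le\sigma$.
By $G_2$, some site of $\Lambda_i$ is infected throughout $[0,T]$.
So $z(s)$ is an infected site, and it differs from that safe site.
By $G_1$ and Lemma~\ref{lem:fruitful}, a whole cell of $\Lambda_{i+1}$ is infected at some time $s''\le T$.
Hence $\sigma\le T$ in all cases.
By $G_4$, at least $N$ sites of $\Lambda_{i+1}$ stay infected from time $\sigma$ to time $T$.
The argument for $\Lambda_{i-1}$ is symmetric.
\end{proof}

Given $\ep>0$, choose $T$, then $N$, then $M$, so that
$$e^{-\delta(T-1)}\le\ep,\qquad(1-p)^N\le\ep,\qquad P(\mathrm{Binomial}(M,p)<N)\le\ep.$$
By Lemma~\ref{lem:fruitful}, we can then choose $K$ so that $G_1$ fails with probability at most $\ep$.
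Fix $j\le6$.
Given $\F_{kT}$, the events $G_j$ at sites of level $k$ with disjoint sets $W_i$ are independent, and each fails with probability at most $\ep$.
This is clear for $j=1$, and follows from the property of moving sites for $j\ge2$.

Now take $n$ sites at mutual distance greater than 2.
If they are all closed, assign to each an index $j$ for which $G_j$ fails.
There are $6^n$ assignments, and each uses some index at least $n/6$ times.
Conditioning level by level, the $n$ sites are all closed with probability at most $(6\ep^{1/6})^n$.

For small $\ep$ we can therefore apply (F6) downward from $(0,2n)$, with negative levels declared open.
With probability at least $1/2$, an open path joins level 0 to $(0,2n)$.
All sites of level 0 are rich, so in this case $(0,2n)$ is rich by Lemma~\ref{lem:rich}.
By translation invariance, for $2nT\le t\le(2n+2)T$,
$$P(\xi_t(x)=2)\ge Np^2/(2L).$$
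Finally $P(\xi_{t+1}(x)=1)\ge cP(\xi_t(x)=2)$, because in one unit of time $x$ may receive a recovery mark and no other mark. \qed

\section{Proof of Theorem~\ref{th:crit}}
\label{sec:crit}

In this section $d=1$ and $\lambda_{10}>\lambda_c$, and $\delta=0$ unless stated otherwise.
The edge of a critical contact process has speed zero.
While a healthy host is adjacent to it, the edge of an infected region advances at rate $\lambda_{21}/2$ instead of $\lambda_{20}/2$.
Lemma~\ref{lem:contact} shows that the two types are adjacent for a positive fraction of the time, unless the healthy hosts gain ground linearly.
Lemma~\ref{lem:J} measures the effect of each extra or missing step.
These two lemmas give part (a).
Part (b) needs in addition a bound on the width of critical paths (Lemma~\ref{lem:width}).

Let $\Gamma_0$ be a single healthy host or a half-line $[x,\infty)$ of healthy hosts.
Its \emph{cluster} $\Gamma_t$ is the set of sites reached at time $t$ by healthy paths from $\Gamma_0\times\{0\}$.
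Ancestral lines cannot meet healthy paths, so there is no 2 between two points of $\Gamma_t$.
Let $b_t=\min\Gamma_t$.
We say that there is \emph{contact} at time $t$ if $\Gamma_t\ne\varnothing$ and $\xi_t(b_t-1)=2$.
Let $\Theta_t$ be the total time of contact in $[0,t]$.

\begin{lemma}
\label{lem:contact}
There are $v,\kappa,c,C>0$, depending only on $\lambda_{10}$ and $\lambda_{21}$, such that
$$P(\Gamma_t\ne\varnothing,\ b_t>b_0-vt,\ \Theta_t\le\kappa t)\le Ce^{-ct}.$$
\end{lemma}

\begin{proof}
We use a sprinkling argument of the kind introduced in~\cite{ACCFR}. Assume $b_0=0$.
Color each H-arrow and each I-arrow independently with probability $q$.
Delete the colored H-arrows and add a death mark at the tip of each colored I-arrow.
The H-paths of this modified system define a contact process with birth rate $(1-q)\lambda_{10}$ and death rate $1+q\lambda_{21}$.
Fix $q>0$ so that it is supercritical.
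Let $G$ be the event that no modified H-path joins $[0,\infty)\times\{0\}$ to $(-\infty,-vt]\times\{t\}$.
By (F3), there is $v>0$ such that $P(G)\le Ce^{-ct}$.

In the original system, a \emph{collision} is an H-arrow from $b_{s-}$ to $b_{s-}-1$, or an I-arrow from $b_{s-}-1$ to $b_{s-}$, that occurs during contact.
Let $N_t$ be the number of collisions up to time $t$, and let $F=\{\Gamma_t\ne\varnothing,\ b_t>-vt\}$.
We claim that, on $F$, every H-path $\pi$ from $[0,\infty)\times\{0\}$ to $(-\infty,-vt]\times\{t\}$ either uses an H-arrow that is a collision or passes through the tip of an I-arrow that is a collision.

Note that $\pi(t)\notin\Gamma_t$, and that $\pi$ can leave the cluster only by jumping onto a 2 or by being infected by a 2.
If that 2 is on its left, then $\pi$ was at the left end of the cluster, and the mark is a collision.
If $\Gamma_0=[0,\infty)$, then $\pi$ starts in the cluster and all 2s are to the left of the cluster, so the claim holds.
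If $\Gamma_0=\{0\}$, take a healthy path $\gamma$ from $(0,0)$ to $(b_t,t)$.
Since $\pi(0)\ge\gamma(0)$ and $\pi(t)<\gamma(t)$, there is $s_0$ with $\pi(s_0-)=\gamma(s_0-)$ and $\pi<\gamma$ on $[s_0,t]$.
Let $s\ge s_0$ be the first time at which $\pi(s)\notin\Gamma_s$.
If $s=s_0$, the mark at time $s$ is an H-arrow, so $\pi$ jumps to the left onto a 2.
If $s>s_0$, the site $\pi(s-)+1$ lies in $(\pi(s-),\gamma(s-)]$ and is not in state 2, so again the 2 is on the left.
This proves the claim.

Thus $G$ occurs if $F$ occurs and all collisions up to time $t$ are colored.
It follows that $E(q^{N_t};F)\le Ce^{-ct}$.
So $P(F,\,N_t\le at)\le Ce^{-ct}q^{-at}$, which decays exponentially for small $a>0$.
Collisions occur at rate $\bar\lambda=(\lambda_{10}+\lambda_{21})/2$ during contact, so $2^{N_t}e^{-\bar\lambda\Theta_t}$ is a martingale.
Hence $P(N_t>at,\ \Theta_t\le\kappa t)\le2^{-at}e^{\bar\lambda\kappa t}$, which decays exponentially for small $\kappa>0$.
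\end{proof}

Fix a time horizon $t'$.
For $s\le t'$, let $R(z,s)$ be the rightmost site reached at time $t'$ by B-paths from $(-\infty,z]\times\{s\}$, and define the interval of integers
$$J(z,s)=\big(R(z-1,s),\,R(z,s)\big].$$
The next lemma is a form of Durrett's observation~\cite{D80} that a particle added to the right of a configuration increases the expected position of the edge by at least one.

\begin{lemma}
\label{lem:J}
If $J(z,s)\ne\varnothing$, then a B-path joins $(z,s)$ to $(R(z,s),t')$.
If $s\le t'$ is a stopping time and $z$ is $\F_s$-measurable, then
$$P(y\in J(z,s)\mid\F_s)=p_{t'-s}(y-z),\qquad\hbox{where}\quad p_u(n)=P(R_u=n).$$
In particular, $E(|J(z,s)|\mid\F_s)=1$.
\end{lemma}

\begin{proof}
If $R(z,s)>R(z-1,s)$, a path to $R(z,s)$ cannot start to the left of $z$.
By the strong Markov property and translation invariance, with $u=t'-s$, the conditional probability equals $P(z+R_u\ge y)-P(z-1+R_u\ge y)=p_u(y-z)$.
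\end{proof}

\noindent{\bf Small infection rate.}
Let $\lambda_{21}<\lambda_c$.
The constant $\kappa$ does not depend on $\lambda_{20}$, so by (F2) we can fix $\lambda^*>\lambda_c$ such that $\alpha(\lambda^*)<\kappa(\lambda_c-\lambda_{21})/2$.

\begin{proposition}
\label{prop:retreat}
Let $\lambda_{20}=\lambda^*$, and start with 2s on $(-\infty,0)$ and 1s on $[0,\infty)$.
Then the position $r_t$ of the rightmost 2 satisfies $\limsup_{t\to\infty}r_t/t\le-c$ almost surely, for some $c>0$.
\end{proposition}

\begin{proof}
Take $\Gamma_0=[0,\infty)$, so that $r_t<b_t$ at all times.
Let $\mu=(\lambda^*-\lambda_{21})/2$, and fix $T$ with $ER_T<\mu\kappa T$.
Consider the time interval $(kT,(k+1)T]$ with horizon $t'=(k+1)T$.
List in chronological order the tips $(z_j,s_j)$ of the arrows labeled B only that go from $b_{s-}-1$ to $b_{s-}$ during contact in this interval.
These arrows have no effect, so $r_{s_j}=z_j-1$. They occur at rate $\mu$ during contact.
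Write $J_j=J(z_j,s_j)$.

Since $\lambda_{21}<\lambda_{20}$, all ancestral lines are B-paths. This has two consequences.
First, $r_{t'}\le R(r_s,s)$ for all $s\le t'$, so each $J_j$ lies to the right of $r_{t'}$.
Second, for every $s<s_j$, a B-path joins $(-\infty,r_s]\times\{s\}$ to $(z_j,s_j)$.
So if $J_j\ne\varnothing$, then $R(z_j,s_j)\le R(r_s,s)$ by Lemma~\ref{lem:J}.
Taking $s=s_i$ with $i<j$ shows that $J_j$ lies to the left of $J_i$.
Taking $s=kT$ then shows that the $J_j$ are disjoint subsets of $(r_{t'},R(r_{kT},kT)]$. Therefore
$$r_{(k+1)T}-r_{kT}+\mu(\Theta_{(k+1)T}-\Theta_{kT})\le D_k,$$
where
$$D_k=R(r_{kT},kT)-r_{kT}-\sum_j|J_j|+\mu(\Theta_{(k+1)T}-\Theta_{kT}).$$
By Lemma~\ref{lem:J}, the last two terms cancel in conditional expectation, so $E(D_k\mid\F_{kT})=ER_T$.

The $D_k$ are bounded in $L^2$.
Indeed, $\sup_{u\le T}ER_u^2<\infty$, since $R_u$ is bounded above by a Poisson variable and below by the last site of $(-\infty,0]$ with no death mark in $[0,T]$.
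So the $L^2$ norm of the $j$th term of the sum is at most $C\,P(\mathrm{Poisson}(\mu T)\ge j)^{1/2}$, which is summable.
By the law of large numbers for martingales,
$$\limsup_{n\to\infty}\frac{r_{nT}+\mu\Theta_{nT}}{nT}\le\frac{ER_T}{T}\quad\hbox{almost surely}.$$
By Lemma~\ref{lem:contact} and the Borel--Cantelli lemma, for all large $n$ either $r_{nT}<b_{nT}\le-vnT$ or $\Theta_{nT}>\kappa nT$.
Hence $\limsup r_{nT}/(nT)\le\max(-v,\,ER_T/T-\mu\kappa)<0$.
The advance of $r_t$ between consecutive multiples of $T$ is bounded by a Poisson variable, so the same bound holds along all times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:crit}(a)]
By Lemma~\ref{lem:takeover} it suffices to prove~\eqref{eq:stable} at speed $v'=c/2$, with $c$ as in Proposition~\ref{prop:retreat}.
Suppose first that $\lambda_{20}=\lambda^*$ and $\delta=0$, and that $\xi_0$ is 1 on $[-n,n]$ and 2 elsewhere.
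With the same marks, let $\xi^-$ start with 2s on $(-\infty,-n)$ and 1s elsewhere, and let $\xi^+$ start with 2s on $(n,\infty)$ and 1s elsewhere.

Fix $\ep>0$.
Increasing $M$ if necessary, (F5) gives an infinite H-path $\gamma$ from time 0 in $\mathcal C(M,v')$ with probability at least $1-\ep$.
By Proposition~\ref{prop:retreat} and symmetry, for large $n$, with probability at least $1-\ep$ neither $\xi^-$ nor $\xi^+$ has a 2 in this cone.
When both events occur, $\gamma$ is healthy for both processes.
The sites involved in any one mark lie weakly on one side of $\gamma$.
So the configuration that equals $\xi^-$ to the left of $\gamma$ and $\xi^+$ to its right follows the rules of Table~\ref{tab:marks}.
It starts from $\xi_0$, so it is $\xi$, and $\xi$ has no 2 in the cone.

For the general case, order the states by $1<0<2$.
When $\lambda_{20}=\lambda^*$ and $\delta=0$ there are no arrows labeled I only and no recovery marks, and each of the other four marks preserves the sitewise order.
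Removing the label B from some arrows and adding recovery marks can only lower the outcome of an update.
Hence the process with $\lambda_{20}\le\lambda^*$, $\delta\ge0$ and $\xi_0\equiv1$ on $[-n,n]$ can be coupled to stay below the process just considered.
Its 2s are then among those of that process, and~\eqref{eq:stable} follows.
\end{proof}

\noindent{\bf Large infection rate.}
From now on $\lambda_{20}=\lambda_c<\lambda_{21}$.
Every B-arrow is also an I-arrow, so a B-path that starts from a 2 remains infected.
We use such paths as walls that confine the healthy hosts.

Let $X_t$ be the largest $n\ge0$ such that some B-path, defined on a subinterval of $[0,t]$, goes from 0 to $n$.
Let $g(t)=(EX_t^2)^{1/2}$. This function is finite and nondecreasing, and it tends to infinity.
Duminil-Copin, Tassion and Teixeira~\cite{DTT} proved a polynomially sublinear bound on the width of critical oriented percolation, and indicated that their method extends to the contact process.
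We give a direct proof of the version that we need, using the crossing construction of Durrett and Griffeath~\cite{DG}.

\begin{lemma}
\label{lem:width}
There is $\beta\in(0,1/2)$ such that $g(t)\le Ct^{1-2\beta}$ for $t\ge1$.
Also, $E|R_u|\le2g(t)$ for $u\le t$, and with probability at least $1-3g(t)/n$ a B-path joins time 0 to time $t$ inside $(-2n,n)$.
\end{lemma}

\begin{proof}
For the first claim it suffices to show that $\limsup_{t\to\infty}g(30t)/g(t)<30$.
A path from 0 to a site beyond $X_s$ visits $X_s$ at or after time $s$.
Hence $X_{jt}\le X^1+\dots+X^j$, where the $X^i$ are independent copies of $X_t$. In particular,
$$g(30t)^2\le E(X^1+\dots+X^{30})^2=30\,g(t)^2+870\,(EX_t)^2\le900\,g(t)^2 .$$
Suppose that $g(30t)/g(t)\to30$ along a sequence $t\to\infty$.
Then $EX_t/g(t)\to1$, so $X_t/g(t)\to1$ in $L^2$.
Since $0\le X_{30t}\le X^1+\dots+X^{30}$ and the second moments of these two variables are asymptotically equal, also $X_{30t}/g(t)\to30$ in $L^2$.

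Measure time in units of $t$ and space in units of $g(t)$; rounding errors vanish because $g(t)\to\infty$.
With probability tending to one, a B-path $\pi$ goes from 0 to $29.9$ during $[0,30]$ and, for each integer $0\le j\le30$, no B-path goes from 0 to $j+0.1$ during $[0,j]$ or from $j-0.3$ to $29.9$ during $[j,30]$.
Then $\lfloor s\rfloor-0.3\le\pi(s)\le\lceil s\rceil+0.1$ wherever $\pi$ is defined.
So $\pi$ is defined on $[1,29]$, and $|\pi(s)-s|\le1.3$ there.

Declare $(i,k)$ open if there are B-paths $\pi^+_{i,k}$ and $\pi^-_{i,k}$ such that
$$\big|\pi^\pm_{i,k}(20k+u)-8i\mp(u-9)\big|\le2\quad\hbox{for } 0\le u\le26 .$$
By translation and reflection, the probability of this event tends to one. The range of dependence does not vary with $t$.
The two paths of an open site $(i,k)$ exchange their order, and hence meet, during $20k+[6,12]$.
If $(i\pm1,k+1)$ is also open, then $\pi^\pm_{i,k}$ meets $\pi^\mp_{i\pm1,k+1}$ during $20(k+1)+[0,6]$.
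So an infinite open path yields an infinite B-path.
By (F6) this has positive probability for some $t$, which contradicts (F1). The first claim follows.

By (F2), $ER_u\ge0$. Hence $ER_u^-\le ER_u^+\le EX_u\le g(t)$ for $u\le t$, which gives the second claim.
Finally, a path from $(-\infty,0]\times\{0\}$ to $(R_t,t)$ stays in $(-2n,n)$ unless $R_t\le-n$, or some B-path goes from 0 to $n$ or from $-2n$ to $-n$ during $[0,t]$.
Each of these three events has probability at most $g(t)/n$.
\end{proof}

Let $w=\lfloor t^{1-\beta}\rfloor$, so that $g(t)/w\to0$ as $t\to\infty$.

\begin{lemma}
\label{lem:walls}
For an initial distribution as in Theorem~\ref{th:crit}(b), with probability tending to one, each of $[-w,-1]$ and $[1,w]$ contains an infected B-path from time 0 to time $t$.
\end{lemma}

\begin{proof}
We treat $[1,w]$; the other interval is similar. Fix integers $k$ and $D$.
By Lemma~\ref{lem:width}, with probability tending to one there are $k$ B-paths from time 1 to time $t$ in $[1+D,w-D]$ whose starting points are more than $2D$ apart.
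We choose them using only the marks after time 1, and condition on these marks.

Let $\ep(D)$ be the probability that $\xi_0$ has no 2 in $[-D,D]$, so that $\ep(D)\to0$ as $D\to\infty$.
By translation invariance and Markov's inequality, with probability at least $1-2\ep(D)$, at least $k/2$ starting points are within distance $D$ of an initial 2.
Each of these is reached at time 1 by a B-path from that 2, staying within distance $D$, with probability at least some $p(D)>0$.
These events use disjoint sets of marks.
So the upper limit of the probability of failure is at most $2\ep(D)+(1-p(D))^{k/2}$.
Let $k\to\infty$ and then $D\to\infty$.
\end{proof}

\begin{proposition}
\label{prop:confined}
For all large $t$, every $\xi_0$ and every $x$ with $\xi_0(x)=1$, the cluster of $\{x\}$ satisfies
$$P\big(\varnothing\ne\Gamma_s\subset[-w,w]\hbox{ for all } s\le t\big)\le C\exp(-ct^{\beta/2}).$$
\end{proposition}

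\begin{proof}
Let $n=\lfloor t^{\beta/2}\rfloor$, $T=t/n$ and $\mu=(\lambda_{21}-\lambda_c)/2$. Note that $w/T\to0$.
For $0\le k<n$, let $Y_k$ be the amount of time in $(kT,(k+1)T]$ during which there is contact and $|b_s|\le w$.
List in chronological order the tips $(z_j,s_j)$ of the arrows labeled I only that go from $b_{s-}-1$ to $b_{s-}$ at such times.
These arrows occur at rate $\mu$, and each infects the leftmost host of the cluster.
Let $J_j=J(z_j,s_j)$, with horizon $t'=(k+1)T$.

The intervals $J_j$ are disjoint.
Indeed, let $i<j$ and $J_i\ne\varnothing$.
By Lemma~\ref{lem:J}, a B-path $\pi$ joins $(z_i,s_i)$ to $(R(z_i,s_i),t')$, and this path is infected.
A healthy path joins $(x,0)$ to $(z_j,s_j-)$. At time $s_i$ it is in the cluster, hence to the right of $z_i$.
The two paths cannot meet, and $\pi$ cannot use the arrow at time $s_j$, so $\pi(s_j)\le z_j-1$.
Therefore $R(z_i,s_i)\le R(z_j-1,s_j)$, and $J_i$ lies to the left of $J_j$.

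It follows that $\sum_j|J_j\cap(-2w,2w]|\le4w$.
On the other hand $|z_j|\le w$, so by Lemmas~\ref{lem:J} and~\ref{lem:width} each term has conditional mean, given $\F_{s_j}$, at least
$$\inf_{u\le t}P(|R_u|<w)\ge1-2g(t)/w\ge1/2$$
for large $t$.
The expected number of terms given $\F_{kT}$ is $\mu E(Y_k\mid\F_{kT})$. Thus, for large $t$,
$$E(Y_k\mid\F_{kT})\le8w/\mu\le\kappa T/2 .$$
Since $0\le Y_k\le T$, Azuma's inequality gives $P(\sum_kY_k>\kappa t)\le e^{-\kappa^2n/8}$.
On the event in the statement, $\Theta_t=\sum_kY_k$ and $b_t\ge x-2w>x-vt$.
By Lemma~\ref{lem:contact}, this event therefore has probability at most $e^{-\kappa^2n/8}+Ce^{-ct}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:crit}(b)]
Suppose that $\xi_t(0)=1$ and that the two paths of Lemma~\ref{lem:walls} exist.
Since $\delta=0$, a healthy path joins some $(x,0)$ to $(0,t)$.
Healthy paths cannot meet infected ones, so $x$ and its whole cluster lie between the two paths up to time $t$.
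By Proposition~\ref{prop:confined} and a union bound over $x$,
\begin{equation}
\label{eq:ones}
P(\xi_t(0)=1)\le o(1)+(2w+1)\,C\exp(-ct^{\beta/2})\longrightarrow0 .
\end{equation}

Now fix $T$, let $t>T$ and suppose that $\xi_t(0)=2$.
On $[t-T,t]$, the ancestral line of this host either is a B-path or contains a last infection followed by a B-path.
Infections at $y$ occur at rate at most $\lambda_{21}\ind\{\xi_s(y)=1\}$. By translation invariance and self-duality,
$$P(\xi_t(0)=2)\le P(\eta_T\ne\varnothing)+\lambda_{21}\int_{t-T}^tP(\xi_s(0)=1)\,E|\eta_{t-s}|\,ds .$$
The integral tends to zero as $t\to\infty$ by~\eqref{eq:ones}, and the first term tends to zero as $T\to\infty$ by (F1).
Hence $P(\xi_t(0)=0)\to1$, and the same holds at every site.
\end{proof}

\end{document}
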